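\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand\op{\mathrel{\triangleleft}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Zero divisors in quandle rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quandles are algebraic structures modelled on conjugation in groups, and quandle rings are their linearisations. Bardakov, Passi and Singh proposed a quandle analogue of Kaplansky's zero divisor conjecture: the ring of a non-inert semi-latin quandle over an integral domain should have no zero divisors. In this paper we disprove this conjecture over every integral domain. We give a latin counterexample, and finitely generated counterexamples all of whose zero divisors have support larger than any prescribed bound. In the second part of the paper, we show that the conjecture does hold for knot quandles. More precisely, the quandle ring of a non-trivial knot has no zero divisors if and only if the knot is prime. We also prove that the quandle of any knot is determined by its quandle ring.
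\end{abstract}

\maketitle

\section{Introduction}

A \emph{quandle} is a non-empty set $Q$ with a binary operation $\op$ subject to three conditions:
\begin{enumerate}
\item $a \op a = a$ for all $a \in Q$;
\item for every $b \in Q$, the map $a \mapsto a \op b$ is a permutation of $Q$;
\item $(a \op b) \op c = (a \op c) \op (b \op c)$ for all $a,b,c \in Q$.
\end{enumerate}
Any union of conjugacy classes in a group is a quandle for $a \op b = a^b := b^{-1}ab$. An oriented knot $K$ also has a quandle $Q_K$, which determines $K$ up to reversed mirror image \cite{Joyce,Matveev}. A quandle is \emph{semi-latin} if all the maps $b \mapsto a \op b$ are injective, and \emph{latin} if they are bijective.

Throughout the paper, $R$ is an integral domain. The \emph{quandle ring} $R[Q]$, introduced in \cite{BPS19}, is the free $R$-module on $Q$ with the bilinear extension of $\op$ as its product. It is usually not associative. One source of zero divisors in it is easy to spot. Call $Q$ \emph{inert} if $U \op x = U \op y$ for some non-empty finite $U \subseteq Q$ and some $x \neq y$ in $Q$. In this case
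\[\Big(\sum_{u \in U} u\Big)(x-y)=0,\]
just as an element of finite order produces zero divisors in a group ring. This led Bardakov, Passi and Singh to the following analogue of Kaplansky's conjecture.\footnote{Taking one-element sets $U$, one sees that a non-inert quandle is automatically semi-latin.}

\begin{conjecture*}[{\cite[Conjecture 3.15]{BPS22}}]
If $Q$ is a non-inert semi-latin quandle, then $R[Q]$ has no zero divisors.
\end{conjecture*}

They proved it for left or right orderable quandles, and in particular for free quandles. An account of the subject is given in \cite{BES}, and the case of medial quandles was treated recently in \cite{Ta}.

In this paper we show that the conjecture fails for every $R$. The simplest counterexample is the union of the conjugacy classes of the generators in the group
\begin{equation}\label{E:Smallest}
\langle\, a,b,x_0,x_1,x_2 \mid b^{x_0}=a^{x_1},\ b^{x_1}=a^{x_2},\ b^{x_2}=a^{x_0} \,\rangle.
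\end{equation}
This quandle is not inert, and yet
\begin{equation}\label{E:ZD}
(a-b)(x_0+x_1+x_2)=0
\end{equation}
(Corollary~\ref{C:Smallest}). The group \eqref{E:Smallest} is an extension of a free group by a free group, so its own group ring has no zero divisors \cite{Higman}.\footnote{A counterexample to Kaplansky's original conjecture over $\FF_2$ was announced in \cite{OAI}. Our constructions do not use it.}

One might hope to repair the conjecture by excluding a few more short relations like \eqref{E:ZD}, or by replacing ``semi-latin'' with ``latin''. Neither works. We embed any finite multiplication table with injective columns into a quandle, without creating any cancellation pattern smaller than those already present in the table (Theorem~\ref{T:Tables}). This yields quandle rings which have zero divisors, but only very long ones (Corollary~\ref{C:Long}). We then enlarge our first example to a non-inert latin quandle (Theorem~\ref{T:Latin}).

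Knot quandles behave better. Their orderability was asked about in \cite{BPS22}, right after the conjecture. Many fibred prime knots have a right orderable quandle, but the quandle of the trefoil is neither left nor right orderable \cite{RSS}. We prove nevertheless that, for a non-trivial knot $K$,
\[R[Q_K] \text{ has no zero divisors} \quad\Longleftrightarrow\quad K \text{ is prime}\]
(Theorem~\ref{T:Prime}). The same method applies to the isomorphism problem of \cite{BPS19}. Different quandles can have isomorphic quandle rings \cite{EFT}, but this never happens when one of them is a knot quandle (Theorem~\ref{T:Iso}). Thus $R[Q_K]$ is as strong a knot invariant as $Q_K$.

The tool common to both parts is a unique product criterion, stated in terms of the point stabilisers of a group acting on the quandle (Proposition~\ref{P:UP}).

Our results leave the following question open:

\begin{question}
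Does the conjecture hold for the quandles of all links in $S^3$?
\end{question}

\section{Unique products from stabilisers}\label{S:UP}

In this section we give a condition on a group action which prevents complete cancellation in products.

\begin{defn}
Let $U$ and $V$ be non-empty finite sets, with a product defined on $U \times V$. A \emph{unique product} is a value taken by exactly one couple $(u,v)$. The pair $(U,V)$ is \emph{closed} if it has no unique product.
\end{defn}

If $\alpha\beta=0$ for non-zero $\alpha,\beta \in R[Q]$, then the supports of $\alpha$ and $\beta$ form a closed pair. Since right translations are injective, a closed pair $(U,V)$ in a quandle has $\#V \geq 2$. For the same reason, \emph{a quandle is inert if and only if it contains a closed pair with $\#V=2$}.

\begin{defn}
Let a group $\Gamma$ act on a set $X$ on the right, with stabilisers $\Gamma_u$. The action is \emph{locally indicable} if, for every $u \in X$ and every finite $S \subseteq \Gamma$ not contained in $\Gamma_u$, there is a non-zero morphism $\langle \Gamma_u, S\rangle \to \ZZ$ vanishing on $\Gamma_u$.
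\end{defn}

\begin{pro}\label{P:UP}
Consider a locally indicable action, and non-empty finite sets $U \subseteq X$ and $V \subseteq \Gamma$. Assume that $v \mapsto u \cdot v$ is injective on $V$ for each $u \in U$. Then $(U,V)$ has a unique product. It has at least two, unless $\#U=\#V=1$.
\end{pro}

The proof is Higman's argument for group rings \cite{Higman}, made relative to a stabiliser. The corresponding criterion for invariant orders is due to Antol\'in, Dicks and \v{S}uni\'c \cite{ADS}.

\begin{proof}
We use induction on $\#U+\#V$. If $\#U=1$, all products are unique. If $U$ meets several orbits, apply the induction hypothesis in each of them.

Otherwise write $U=u \cdot S$, where $S$ is finite, contains $1$, and is not contained in $\Gamma_u$. Multiplying $V$ on the right, we may assume that $1 \in V$. Put $H=\langle \Gamma_u,S,V\rangle$, and take a non-zero $\psi \colon H \to \ZZ$ vanishing on $\Gamma_u$. The formula $\psi(u \cdot h)=\psi(h)$ defines $\psi$ on $u \cdot H$, and $\psi(u' \cdot v)=\psi(u')+\psi(v)$.

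Let $U_+,V_+$ be the subsets of $U,V$ where $\psi$ is maximal, and $U_-,V_-$ those where it is minimal. The function $\psi$ takes the value $0$ on both $U$ and $V$, and a non-zero value on at least one of them. Hence both pairs $(U_\pm,V_\pm)$ are smaller than $(U,V)$, and each has a unique product. By extremality, these two products remain unique for $(U,V)$. They are distinguished by $\psi$.
\end{proof}

We will often have a larger group acting on $X$, with $V$ contained in a coset $\Gamma v_0$. The conclusion is then unchanged, as one sees by passing to $Vv_0^{-1}$.

\section{Non-inert quandles with zero divisors}\label{S:Tables}

In this section we turn finite multiplication tables into quandles, keeping control of closed pairs.

By a \emph{table} we mean a map $\tau \colon A \times B \to C$, where $A,B,C$ are disjoint non-empty finite sets, such that $\tau(-,x)$ is injective for every $x \in B$. As in \cite{StallingsGraphs}, we encode it by a labelled graph. Let $\Lambda_0$ have vertex set $A \sqcup C$, and an edge $a \to \tau(a,x)$ labelled $x$ for each $(a,x) \in A \times B$. Attach trees to its vertices so as to get a graph $\Lambda$ in which every vertex has exactly one incoming and one outgoing edge with each label. The free group $F$ on $B$ then acts on the right on the vertex set $Y$ of $\Lambda$. There is a \emph{height} function $Y \to \ZZ$ which is $0$ on $A$, is $1$ on $C$, and increases by $1$ along every edge.

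We will use two properties of $\Lambda$:
\begin{enumerate}[label=(\alph*)]
\item a finite subgraph of $\Lambda$ all of whose vertices have valency at least $2$ lies in $\Lambda_0$;
\item if a non-empty cyclically reduced word of $F$ fixes $y \in Y$, then the loop it traces from $y$ lies in $\Lambda_0$, and positive and negative letters alternate cyclically in this word.
\end{enumerate}
For (a), consider a vertex farthest from $\Lambda_0$. Property (b) follows, since all the edges of $\Lambda_0$ go from $A$ to $C$.

Now let $N$ be the free group on $Y$, and put
\[G(\tau)=N \rtimes F, \qquad \text{where } y^f = y \cdot f \text{ for } y \in Y,\ f \in F.\]
We write $G=G(\tau)$, and denote by $\pi \colon G \to F$ the projection. Let $\deg \colon G \to \ZZ$ be the morphism sending all of $Y \sqcup B$ to $1$. An element $f \in F$ shifts heights by $\deg f$, so the stabilisers $F_y$ consist of elements of degree $0$.

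\begin{defn}
The \emph{quandle of the table} $\tau$ is the set $Q(\tau)=Y^G \sqcup B^G$ of all conjugates in $G$ of the elements of $Y \sqcup B$.
\end{defn}

This quandle is generated by its finite subset $A \sqcup B \sqcup C$, and $a \op x = \tau(a,x)$ for $a \in A$, $x \in B$. The stabilisers for the conjugation action of $G$ on $Q(\tau)$ are given by the centraliser formulas
\begin{equation}\label{E:Centralisers}
Z_G(y)=\langle y\rangle \times F_y, \qquad Z_G(x^k)=\langle x\rangle \qquad (y \in Y,\ x \in B,\ k \neq 0).
\end{equation}
Indeed, take $f \in F$ and $n \in N$. If $fn$ commutes with $y$, then $(y \cdot f)^n=y$ in $N$, so $y \cdot f=y$ and $n \in \langle y \rangle$. If $fn$ commutes with $x^k$, then $f \in \langle x\rangle$, so $n$ commutes with $x^k$. But $x^k$ permutes the basis $Y$ without fixed points, hence $n=1$.

\begin{thm}\label{T:Tables}
Let $(U,V)$ be a closed pair in $Q(\tau)$. Then there are subsets $A' \subseteq A$ and $B' \subseteq B$ forming a closed pair for $\tau$, with $\#A' \leq \#U$ and $\#B' \leq \#V$.
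\end{thm}

\begin{proof}
\emph{Step 1: $U$ lies in $Y^G$.} By \eqref{E:Centralisers}, the group $\ker(\deg)$ acts freely on $B^G$. This action is locally indicable, since a non-trivial subgroup of $G$ either has a non-trivial image in the free group $F$, or is contained in the free group $N$. The set $V$ lies in one coset of $\ker(\deg)$. So, if $U$ met $B^G$, Proposition~\ref{P:UP} would give a unique product in $B^G$.

\emph{Step 2: passing to the action of $F$ on $Y$.} Each $u \in Y^G$ is conjugate in $N$ to exactly one letter $\overline{u} \in Y$, and $\overline{u \op v}=\overline{u}\cdot \pi(v)$. We claim that $(\overline{U},\pi(V))$ is closed. If $y \cdot f$ were a unique product for this pair, then the sets
\[U_1=\{u \in U \mid \overline{u}=y\}, \qquad V_1=V \cap Nf\]
would form a closed pair. The stabiliser in $N$ of $u \in Y^G$ is the maximal cyclic subgroup $\langle u\rangle$. Any larger subgroup of $N$ is free of rank at least $2$, so the action of $N$ on $Y^G$ is locally indicable. Moreover, if $u \op v=u \op v'$ with $v,v' \in V_1$, then $v'v^{-1}$ is an element of $\langle u\rangle$ of degree $0$, so $v=v'$. By Proposition~\ref{P:UP}, the pair $(U_1,V_1)$ is not closed. This proves the claim.

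Let $U_0$ consist of the points of $\overline{U}$ of maximal height $h$, and $V_0$ of the elements of $\pi(V)$ of maximal degree. The pair $(U_0,V_0)$ is still closed. In particular $\#V_0 \geq 2$. Since $\pi(V) \subseteq B^F \cup \{1\}$, we get $V_0 \subseteq B^F$.

\emph{Step 3: a subgraph of $\Lambda$ without leaves.} Let $T$ be the Cayley tree of $F$, with edges $p \to px$ for $x \in B$. The axis $\ell_v$ of $v \in B^F$ is the line in $T$ whose vertices are the $p$ satisfying $p^{-1}vp \in B$. For $y \in Y$, the map $p \mapsto y \cdot p$ defines a locally injective graph morphism $\rho_y \colon T \to \Lambda$.

Choose a minimal finite subtree $S$ of $T$ meeting all the axes $\ell_v$, $v \in V_0$. For $c \in U_0 \cdot V_0$, the set
\[V_c=\{v \in V_0 \mid c \in U_0 \cdot v\}\]
has at least two elements. Choose a minimal subtree $S_c$ of $S$ meeting all the $\ell_v$, $v \in V_c$. Finally, for each $(y,v) \in U_0 \times V_0$, with product $c=y \cdot v$, choose a vertex $p=p(y,v)$ of $\ell_v \cap S_c$. The graph $\Lambda$ has an edge
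\begin{equation}\label{E:Crossing}
y \cdot p \longrightarrow c \cdot p \qquad \text{labelled } p^{-1}vp.
\end{equation}
It is the image under $\rho_y$ of the edge of $\ell_v$ leaving $p$, and also the image under $\rho_c$ of the edge of $\ell_v$ entering $p$.

Let $\Delta$ be the union of all the $\rho_y(S)$, all the $\rho_c(S_c)$, and all the edges \eqref{E:Crossing}. Consider a vertex $y \cdot p$, with $y \in U_0$ and $p \in S$. It has valency at least $2$ in $\Delta$:
\begin{itemize}
\item If $p$ has valency at least $2$ in $S$, this follows from the local injectivity of $\rho_y$.
\item If $p$ has valency $1$, then by minimality $\ell_v \cap S=\{p\}$ for some $v \in V_0$. Thus $p(y,v)=p$, and \eqref{E:Crossing} provides a second edge.
\item If $S=\{p\}$, then \eqref{E:Crossing} provides $\#V_0$ edges with distinct labels.
\end{itemize}
The same argument, with $S_c$ and $V_c$ in place of $S$ and $V_0$, applies to the vertices of $\rho_c(S_c)$. By (a), $\Delta$ lies in $\Lambda_0$.

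\emph{Step 4: comparing heights.} Every edge of $\Delta$ now starts at height $0$. If some $S_c$ contained an edge $e$, then for $y \in U_0$ the edges $\rho_y(e)$ and $\rho_c(e)$ of $\Delta$ would start at different heights. So each $S_c$ is a single vertex. By \eqref{E:Crossing}, this vertex is an element of $F$ of degree $-h$. An axis $\ell_v$ has exactly one vertex $p_v$ of degree $-h$. Therefore $p_v=p_{v'}$ whenever $v$ and $v'$ belong to the same $V_c$.

Fix one of the vertices $p_v$, call it $p$, and put $V'=\{v \in V_0 \mid p_v=p\}$. By the above, $(U_0,V')$ is closed. Put $A'=U_0 \cdot p$ and $B'=p^{-1}V'p \subseteq B$. The edges \eqref{E:Crossing} show that $A' \subseteq A$, and that $\tau(y \cdot p,\,p^{-1}vp)=(y \cdot v)\cdot p$ for $y \in U_0$, $v \in V'$. Hence $(A',B')$ is closed for $\tau$.
\end{proof}

Let us apply the theorem to the table
\[\sigma \colon \quad \begin{array}{c|ccc} & x_0 & x_1 & x_2\\ \hline a & c_0 & c_1 & c_2\\ b & c_1 & c_2 & c_0\end{array}\]
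Eliminating the generators from $Y \setminus \{a,b\}$, one sees that $G(\sigma)$ is the group \eqref{E:Smallest}. The only closed pair for $\sigma$ is $(A,B)$, and it has three columns. We obtain

\begin{cor}\label{C:Smallest}
The quandle $Q(\sigma)$ is non-inert and semi-latin, and relation \eqref{E:ZD} holds in $R[Q(\sigma)]$. Thus the conjecture of Bardakov, Passi and Singh is false over every integral domain.
\end{cor}

Larger tables show that zero divisors cannot be detected on subsets of bounded size:

\begin{cor}\label{C:Long}
For every $n \geq 3$, there is a finitely generated non-inert quandle $Q$ such that, for every $R$:
\begin{enumerate}
\item the ring $R[Q]$ has zero divisors;
\item if $\alpha\beta=0$ with $\alpha,\beta \neq 0$, then the supports of $\alpha$ and $\beta$ have at least $2n$ and $n$ elements respectively.
\end{enumerate}
\end{cor}

\begin{proof}
With all indices in $\ZZ/n\ZZ$, take $A=\{a_i\} \sqcup \{b_i\}$, $B=\{x_j\}$, $C=\{c_{i,j}\}$, and
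\[\tau(a_i,x_j)=c_{i,j}, \qquad \tau(b_i,x_j)=c_{i+j,j+1}.\]
This is a table. Each element of $C$ occurs once in the $a$-rows and once in the $b$-rows, so $\big(\sum_i a_i-\sum_i b_i\big)\big(\sum_j x_j\big)=0$ in $R[Q(\tau)]$.

Let $(A',B')$ be closed for $\tau$. Then $A'$ contains some $b_i$. If $x_j \in B'$, the second occurrence of $\tau(b_i,x_j)$ forces $x_{j+1} \in B'$ and $a_{i+j} \in A'$. Hence $B'=B$, and $A'$ contains all the $a$-rows. These contain every element of $C$, so $A'$ contains all the $b$-rows as well. Theorem~\ref{T:Tables} now gives (2), and shows that $Q(\tau)$ is not inert.
\end{proof}

\section{A latin counterexample}\label{S:Latin}

In this section we prove

\begin{thm}\label{T:Latin}
The quandle $Q(\sigma)$ embeds into a countable non-inert latin quandle. The ring of this latin quandle has zero divisors over every integral domain.
\end{thm}

We will solve the equations $a \op t=b$ one at a time by HNN extensions, while preserving a malnormality condition. The same strategy was used by Rips, Segev and Tent to build sharply $2$-transitive groups \cite{RST}. Our condition is the following.

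\begin{defn}
Let $G$ be a countable torsion-free group with a morphism $\deg \colon G \to \ZZ$, and let $Q$ be a non-empty conjugation-invariant set of elements of degree $1$. The pair $(G,Q)$ is \emph{rigid} if:
\begin{enumerate}[label=(R\arabic*)]
\item a non-trivial element of $G$ commutes with at most one element of $Q$;
\item for distinct $u,v \in Q$ and $k \neq 0$, the element $u^kv^{-k}$ commutes with no element of $Q$.
\end{enumerate}
\end{defn}

The quandle $Q$ of a rigid pair is not inert. Indeed, suppose that $U \op x=U \op y$, with $U$ finite non-empty and $x \neq y$. Then conjugation by $xy^{-1}$ permutes $U$, so a non-trivial power of $xy^{-1}$ commutes with all of $U$. By (R1), $U$ has one element, and this contradicts (R2).

\begin{pro}\label{P:Start}
The pair $(G(\sigma),Q(\sigma))$ is rigid.
\end{pro}

\begin{proof}
We first show that a non-trivial $f \in F$ fixes at most one point of $Y$. If $f$ has a fixed point, then by (b) we may conjugate it to a cyclically reduced word starting with $x_ix_j^{-1}$, and the loop traced from any fixed point stays in $\Lambda_0$. Such a loop starts at $a$ or $b$. The first case requires $j \equiv i-1$, and the second $j \equiv i+1 \pmod 3$. So the fixed point is unique.

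(R1). Let $g \neq 1$ commute with $u,v \in Q(\sigma)$. If $u \in B^G$, then by \eqref{E:Centralisers} $g$ is a power of $u$, and $v \in Z_G(g)=\langle u\rangle$, so $v=u$. The case $v \in B^G$ is symmetric. We may thus assume that $u=y \in Y$, that $v \in Y^G$, and that $g=fy^j$ with $f \in F_y$. If $f=1$, then $v$ commutes with $y^j$ in the free group $N$, so $v=y$. If $f \neq 1$, then $\overline{v}=y$, since $f$ fixes $\overline{v}$. Suppose that $v \neq y$. Then $v=y^n$ for a unique reduced word $n$ starting with a letter $z^{\pm1}$, $z \in Y \setminus\{y\}$. The corresponding word for $v^g$ is the reduced form of $n^fy^j$, which starts with $(z \cdot f)^{\pm1}$. Hence $f$ fixes both $y$ and $z$, which is impossible.

(R2). Suppose that $g=u^kv^{-k}$ commutes with an element of $Q(\sigma)$. It has degree $0$, and is non-trivial by (R1). By \eqref{E:Centralisers}, it is conjugate to a non-trivial element of some $F_y$. So $\pi(g)$ is non-trivial, has degree $0$, and fixes a point of $Y$. The first two properties force $u,v \in B^G$. Thus $\pi(g)$ is conjugate to a word
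\[x^k\, r^{-1}\, (x')^{-k}\, r, \qquad x,x' \in B,\ r \in F.\]
With $r$ as short as possible, this word is cyclically reduced, and (b) applies to it. Alternation gives $k=\pm1$. If $r$ had a last letter $s$, then the cyclic subword $sx^ks^{-1}$ would violate alternation. So $r=1$, and $\Lambda_0$ has two distinct edges with the same endpoints. But the rows of $\sigma$ have no repeated entries.
\end{proof}

\begin{pro}\label{P:HNN}
Let $(G,Q)$ be rigid, and let $a,b \in Q$ be such that $b \notin a \op Q$. Put
\[\widehat{G}=\langle\, G,t \mid t^{-1}at=b \,\rangle, \qquad \deg t=1,\]
and let $\widehat{Q}$ be the set of all conjugates in $\widehat{G}$ of the elements of $Q \cup \{t\}$. Then $(\widehat{G},\widehat{Q})$ is rigid.
\end{pro}

\begin{proof}
The HNN extension $\widehat{G}$ contains $G$ and is torsion-free. It acts on the left on its oriented Bass--Serre tree \cite{Serre}. The base vertex $o$ has stabiliser $G$, and the base edge $e_0 \colon o \to to$ has stabiliser $\langle a\rangle$. For a vertex $p=go$, put $Q_p=gQg^{-1}$. This set forms a rigid pair with the stabiliser of $p$. The stabiliser of an edge $e$ is generated by an element $w_e$ of degree $1$, which belongs to $Q_p$ for both endpoints $p$ of $e$.

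Call an element of $\widehat{Q}$ \emph{new} if it is conjugate to $t$, and \emph{old} otherwise. We record two facts.
\begin{enumerate}[label=(\roman*)]
\item Let $u$ be old and $k \neq 0$. If $u^k$ fixes a vertex $p$, then $u \in Q_p$. If it fixes an edge $e$, then $u=w_e$.
\item Let $u$ be new and $k \neq 0$. Then $u$ translates its axis by one edge in the positive direction. No non-trivial element fixes two edges of this axis, and the centraliser of $u^k$ is $\langle u\rangle$.
\end{enumerate}
For (i), start from a vertex $q$ with $u \in Q_q$. If $u^k$ fixes an edge $e$ at $q$, then $u^k=w_e^k$, so $u=w_e$ by (R1). One can then move to the other endpoint of $e$ and continue. For (ii), note that $a \neq b$. The consecutive edges $t^{-1}e_0$ and $e_0$ have stabilisers $\langle b\rangle$ and $\langle a\rangle$, which intersect trivially by (R1). An element commuting with $t^k$ translates the axis of $t$, and so it is a power of $t$.

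(R1). Let $g \neq 1$ commute with $u,v \in \widehat{Q}$. If one of $u,v$ is new, then $u=v$ by (ii). Assume both old. If $g$ fixes no vertex, then $u$ and $v$ fix its axis pointwise, and $u=v$ by (i). If $g$ fixes exactly one vertex $p$, then $u,v \in Q_p$, and (R1) at $p$ applies. Otherwise $g$ is a power of some $w_e$. The commuting elements $u$ and $g$ both fix vertices, so they fix a common vertex $p$. By (i), $u$ and $w_e$ lie in $Q_p$, and $u=w_e$ by (R1) at $p$. Similarly $v=w_e$.

(R2). Suppose that $g=u^kv^{-k}$ commutes with $w \in \widehat{Q}$, where $u \neq v$. Since $u^{-k}v^k$ is conjugate to $g^{-1}$, we may assume $k>0$. The element $g$ has degree $0$, and is non-trivial by (R1). So it fixes no edge, and $w$ is old by (ii). Put
\[w'=u^{-k}wu^k=v^{-k}wv^k.\]
We have $w' \neq w$, as otherwise (R1) would give $u=w=v$. By (i), the subtrees $W'=\Fix(w')$ and $W=\Fix(w)$ share no edge. Hence there is a unique shortest path $\delta$ from $W'$ to $W$, possibly reduced to a vertex. Let $d$ be its signed length, each edge being counted with the sign $\pm1$ given by its orientation.

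Since $W=u^kW'$, one of the following holds.
\begin{itemize}
\item \emph{$u$ is old.} Let $\gamma$ be a shortest path from $W'$ to $\Fix(u)=\Fix(u^k)$. Then $\delta$ is $\gamma$ followed by the reverse of $u^k\gamma$. So $d=0$, and $u$ fixes the midpoint of $\delta$.
\item \emph{$u$ is new, and $W'$ contains no edge of its axis.} Let $\gamma$ be the shortest path from $W'$ to the axis. Then $\delta$ consists of $\gamma$, then $k$ edges of the axis, then the reverse of $u^k\gamma$. So $d=k$.
\item \emph{$u$ is new, and $W'$ contains an edge $e$ of its axis.} This edge is unique by (ii), and $\delta$ is the part of the axis between $e$ and $u^ke$. So $d=k-1$.
\end{itemize}
The same list applies to $v$, with the same path $\delta$.

If $u$ and $v$ are both old, they fix the midpoint $p$ of $\delta$. This is the only vertex fixed by $g$, so $w$ fixes it too. Then $u,v,w \in Q_p$, contradicting (R2) at $p$. Thus (R2) holds for old $u,v$ and all non-zero exponents.

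If $d>0$, then $u$ and $v$ are new and fall into the same case of the list. So their axes share an edge $e$. Since a new element acts transitively on the edges of its axis, $u$ and $v$ are conjugate under the stabiliser of $e$, say $v=w_e^{j}uw_e^{-j}$. Then
\[g=(u^kw_eu^{-k})^{j}\,w_e^{-j}.\]
As $g \neq 1$, this contradicts the preceding paragraph.

There remains the case where $d=0$ and one of the two elements, say $u$, is new. Then $k=1$, the element $u$ is in the third case, and $\delta$ is a vertex of its axis. After a conjugation we may assume $u=t$ and $\delta=o$, so that $w'=b$ and $w=a$. If $v$ is old, then it lies in $Q_o=Q$ and $a \op v=b$, which was excluded. If $v$ is new, then it is in the third case too, and $v=sts^{-1}$ with $s \in G$. The edges $st^{-1}e_0$ and $se_0$ of its axis lie in $W'$ and $W$ respectively, so $s$ commutes with $b$ and with $a$. By (R1), $s=1$ and $v=u$, a contradiction.
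\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Latin}]
Rigidity passes to countable increasing unions. Given a rigid pair $(G,Q)$, enumerate the couples $(a,b) \in Q \times Q$, and apply Proposition~\ref{P:HNN} successively to those for which $a \op t=b$ has no solution yet. The union is a rigid pair in which all these equations are solvable. Iterate this procedure, starting from Proposition~\ref{P:Start}, and take the union once more. We get a rigid pair in whose quandle all the maps $t \mapsto a \op t$ are surjective. This quandle is not inert, so these maps are also injective. Relation \eqref{E:ZD} still holds in its ring.
\end{proof}

\section{Stabilisers in knot quandles}\label{S:Knots}

We now check the hypotheses of Proposition~\ref{P:UP} for knot quandles.

Let $K$ be a non-trivial oriented knot in $S^3$, with exterior $E$ and group $G=\pi_1(E)$. Let $m$ and $l$ be a meridian and the preferred longitude, generating a peripheral subgroup $P \cong \ZZ^2$. We write $\deg \colon G \to \ZZ$ for the abelianisation, and $G'$ for its kernel. By \cite{Joyce,Matveev}, the quandle of $K$ is
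\[Q_K=P\backslash G, \qquad u \op x=u \cdot g_x, \qquad \text{where } g_{Ph}=h^{-1}mh.\]
The elements $g_x$ will be called \emph{meridians}. They generate $G$, and lie in one coset of $G'$. The group $G'$ acts transitively on $Q_K$, and the base point $x_*=P$ has stabiliser $P \cap G'=\langle l\rangle$.

The characteristic submanifold theory for knot exteriors gives the following (see \cite{Simon} and \cite[Chapter VI]{JS}). Let $g \in G \setminus P$ and $1 \neq p \in P \cap g^{-1}Pg$. Then either $K$ is composite and $p$ is a power of $m$, or $K$ is a torus or cable knot and $p$ is a power of $m^nl$ for some $n \neq 0$. We need two consequences:
\begin{enumerate}[label=(K\arabic*)]
\item a non-trivial power of $l$ fixes only the point $x_*$ of $Q_K$; in particular $Z_G(l)=P$;
\item the map $x \mapsto g_x$ is injective if and only if $K$ is prime.
\end{enumerate}
For the ``only if'' part of (K2), note that in a composite knot the longitude of a summand commutes with $m$ and is not in $P$. Statement (K2) is due to Ryder \cite{Ryder}.

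\begin{pro}\label{P:KnotLI}
The action of $G'$ on $Q_K$ is locally indicable.
\end{pro}

\begin{proof}
By transitivity, it suffices to take a finitely generated group $H$ with $\langle l\rangle \lneq H \leq G'$, and to find a non-zero morphism $H \to \ZZ$ killing $l$.

The longitude lifts to a simple closed curve in the boundary of the cover of $E$ with group $H$. By the relative core theorem \cite{McC}, this cover contains a compact connected submanifold $M$, with $\pi_1(M)=H$, whose boundary contains the lifted curve. Let $\Sigma$ be the component of $\partial M$ containing it. Since $l \neq 1$, the closed orientable surface $\Sigma$ is not a sphere.

If $\Sigma$ has genus at least $2$, then $b_1(M) \geq 2$ by Poincar\'e duality, and the desired morphism exists. If $\Sigma$ is a torus, then the image of $\pi_1(\Sigma)$ in $H$ is abelian and contains $l$. By (K1), this image is $\langle l\rangle$. The loop theorem gives a compressing disc for $\Sigma$. A regular neighbourhood of the union of $\Sigma$ and this disc is a punctured solid torus, so $H=\langle l\rangle * H_0$, with $H_0$ non-trivial and finitely generated. Every such subgroup of a knot group maps onto $\ZZ$ \cite{HS}. Composing with the projection $H \to H_0$, we are done.
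\end{proof}

\begin{pro}\label{P:KnotInj}
If $u \op x=u \op y$ for some $u,x,y \in Q_K$, then $g_x=g_y$.
\end{pro}

In the proof, a power of the longitude is turned into a second homology class. Compare with Eisermann's computation of the second homology of $Q_K$ \cite{Eisermann}.

\begin{proof}
After a conjugation we may assume that $u=x_*$, so that $g_xg_y^{-1}=l^k$ for some $k$. Suppose that $k \neq 0$. Since $g_x$ and $g_y$ are conjugate, $l^k=g_xsg_x^{-1}s^{-1}$ for some $s \in G$. This relation defines a map from a once-punctured torus to $E$.

Let $M$ be the closed manifold obtained by $0$-surgery on $K$. The degree identifies $H_1(M)$ with $\ZZ$. Capping off the punctured torus inside the surgery solid torus, we get a map $f \colon T^2 \to M$. Its class $\zeta \in H_2(M)$ has intersection number $\pm k$ with the core of the solid torus, and this core generates $H_1(M)$. Hence
\begin{equation}\label{E:Intersection}
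\zeta \cdot \gamma=\pm k \deg \gamma \qquad \text{for every loop } \gamma \text{ in } M.
\end{equation}

The manifold $M$ is irreducible \cite[Corollary 8.3]{Gabai}, and so it is Haken and aspherical. The image of $\pi_1(T^2)$ is thus torsion-free. It is not cyclic, because $\zeta \neq 0$. Therefore $f$ is $\pi_1$-injective. By the enclosing theorem \cite{JS,Johannson}, we may homotope $f$ into the interior of a compact connected Seifert fibred submanifold $S \subseteq M$.

Let $\Sigma$ be the base surface of $S$, and $\widehat{\Sigma}$ the closed surface obtained from it by capping with discs. We claim that
\[\dim H_1(\widehat{\Sigma};\FF_2) \leq \dim H_1(M;\FF_2)=1.\]
The projection $S \to \Sigma$ is onto on $H_1$, which settles the case $S=M$. Otherwise, the map $S \to \Sigma/\partial\Sigma$ extends over $M$ by a constant, and the image of $H_1(\Sigma;\FF_2)$ in $H_1(\Sigma/\partial\Sigma;\FF_2)$ is isomorphic to $H_1(\widehat{\Sigma};\FF_2)$. This proves the claim. So $\widehat{\Sigma}$ is a sphere or a projective plane. Consequently, $H_1(S;\QQ)$ is spanned by the regular fibre $z$ and the loops in $\partial S$.

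Assume that $\partial S \neq \emptyset$. Then $z$ can be taken in $\partial S$ as well. Since $f(T^2)$ misses $\partial S$, we get $\zeta \cdot \gamma=0$ for all loops $\gamma$ in $S$. But $f(T^2)$ contains a loop of degree $1$, homotopic to $g_x$. This contradicts \eqref{E:Intersection}.

Assume now that $S=M$. Then $\deg z \neq 0$. The kernel $\Pi$ of $\deg \colon \pi_1(M) \to \ZZ$ intersects the normal subgroup $\langle z\rangle$ trivially, and $\Pi \times \langle z\rangle$ has finite index in $\pi_1(M)$. So $\Pi$ is finitely generated. By \cite{StallingsFib}, $M$ fibres over the circle, with fibre a closed orientable surface $\Phi$ such that $\pi_1(\Phi)=\Pi$. The genus of $\Phi$ is positive by asphericity, and $\zeta=\pm k[\Phi]$ by \eqref{E:Intersection}.

Let $\theta$ be the action of the monodromy on $L=H_1(\Phi)$, and consider the quotient $\Gamma=L \rtimes_\theta \ZZ$ of $\pi_1(M)$. Since $H_1(M)=\ZZ$, the map $\theta-1$ is invertible. Hence an element of $\Gamma$ of degree $1$ has cyclic centraliser. So $\pi_1(T^2)$ has cyclic image in $\Gamma$, and $\zeta$ maps to $0$ in $H_2(\Gamma)$. On the other hand, the Wang sequence embeds the coinvariants $(\Lambda^2L)_\theta$ into $H_2(\Gamma)$. The image of $[\Phi]$ is the class of $\sum_i a_i \wedge b_i$, where the $a_i,b_i$ form a symplectic basis of $L$. The intersection form is $\theta$-invariant, and its value on this class is the genus of $\Phi$. So the image of $[\Phi]$ has infinite order, a contradiction.
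\end{proof}

Propositions \ref{P:UP}, \ref{P:KnotLI} and \ref{P:KnotInj} together give

\begin{cor}\label{C:KnotUP}
Let $U \subseteq Q_K$ be a non-empty finite set, and $V \subseteq G$ a non-empty finite set of meridians. Then $(U,V)$ has a unique product, and at least two unless $\#U=\#V=1$.
\end{cor}

\section{Quandle rings of knots}\label{S:Rings}

We can now determine which knot quandle rings have zero divisors.

\begin{thm}\label{T:Prime}
For a non-trivial knot $K$ and an integral domain $R$, the following conditions are equivalent:
\begin{enumerate}
\item $K$ is prime;
\item $R[Q_K]$ has no zero divisors;
\item $Q_K$ is not inert;
\item $Q_K$ is semi-latin.
\end{enumerate}
\end{thm}

The quandle of the unknot has one element, so the conjecture of Bardakov, Passi and Singh holds for all knot quandles.

\begin{proof}
(1) $\Rightarrow$ (2). By (K2), distinct elements of $Q_K$ give distinct meridians. By Corollary~\ref{C:KnotUP}, the quandle $Q_K$ then contains no closed pair.

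(2) $\Rightarrow$ (3) $\Rightarrow$ (4) hold for any quandle, as explained in the Introduction.

(4) $\Rightarrow$ (1). If $K$ is composite, then (K2) gives $x \neq y$ with $g_x=g_y$. Hence $u \op x=u \op y$ for all $u$.
\end{proof}

The second unique product allows one to recover the quandle from its ring, for composite knots as well as for prime ones.

\begin{thm}\label{T:Iso}
Let $K$ be a knot, and $X$ any quandle. Every $R$-algebra isomorphism $\varphi \colon R[X] \to R[Q_K]$ restricts to a quandle isomorphism $X \to Q_K$.
\end{thm}

\begin{proof}
The case of the unknot is clear, so assume $K$ non-trivial. Extend the map $x \mapsto g_x$ linearly to a map $\beta \mapsto g_\beta$ from $R[Q_K]$ to the group ring $R[G]$. Then $\alpha\beta=\alpha \cdot g_\beta$ for all $\alpha,\beta \in R[Q_K]$. Let $\varepsilon \colon R[Q_K] \to R$ be the ring morphism summing the coefficients.

Take $y \in X$, and put $\beta=\varphi(y)$. Right multiplication by $\beta$ is bijective, so $\alpha \cdot g_\beta=x_*$ for some $\alpha$. Every unique product of the supports of $\alpha$ and $g_\beta$ occurs in $\alpha \cdot g_\beta$. By Corollary~\ref{C:KnotUP}, we get $g_\beta=rm_y$ for some meridian $m_y$ and some non-zero $r \in R$. Since $\beta$ is idempotent, so is $r=\varepsilon(\beta)$. Thus $\varepsilon(\beta)=1$ and $g_\beta=m_y$.

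The action of $m_y$ on $R[Q_K]$ is the right multiplication by $\varphi(y)$, so it permutes the basis $\varphi(X)$. Since $\varphi(X)$ spans $R[Q_K]$, every meridian is of the form $m_y$. Hence the whole group $G$ permutes $\varphi(X)$.

The longitude $l$ fixes $x_*$. It therefore permutes the finitely many elements of the basis $\varphi(X)$ which occur in the expansion of $x_*$. So some $\varphi(y)$ is fixed by a non-trivial power of $l$, and a further power fixes every point of its support in $Q_K$. By (K1), $\varphi(y)$ is a multiple of $x_*$. As $\varepsilon(\varphi(y))=1$, it equals $x_*$. By transitivity, $Q_K \subseteq \varphi(X)$. Both sets are bases, so they coincide.
\end{proof}

Combining this with \cite{Joyce,Matveev}, we obtain

\begin{cor}
For any integral domain $R$, the $R$-algebra $R[Q_K]$ determines the oriented knot $K$ up to reversed mirror image. Its automorphism group is that of the quandle $Q_K$.
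\end{cor}

\end{document}
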